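\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[The $L^p$ Neumann problem via commutators]{The $L^p$ Neumann Problem on Lipschitz Domains via Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge4$, be a bounded Lipschitz domain. We give a short proof of Z.~Shen's theorem that the $L^p$ Neumann problem for symmetric elliptic systems with constant coefficients is uniquely solvable, by a single layer potential, when $\frac{2(n-1)}{n+1}-\e<p<2$. The proof commutes the double layer operator with the distance to the good set of a Calder\'on--Zygmund decomposition. It applies without change to the traction problem of elastostatics.
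\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. For harmonic functions, the Neumann problem with data in $L^p(\bd)$ is well posed when $1<p<2+\e$ \cite{V,DK1}. The passage to $p<2$ in \cite{DK1} rests on De~Giorgi--Nash estimates, which are not available for systems. For second order systems with constant coefficients, the problem was solved for $p$ near $2$ in \cite{DKV,FKV,F,G}, and for $1<p<2$ in dimension three in \cite{DK2}. In dimensions $n\ge4$, Shen \cite{S2} reached the range $\frac{2(n-1)}{n+1}-\e<p<2$. The same range was later obtained for the Stokes system \cite{MW} and for a class of higher order equations \cite{B}.

The aim of this paper is a simpler proof of Shen's theorem. Let $(\cL u)^k=-a_{ij}^{k\ell}D_iD_ju^\ell$, where $1\le i,j\le n$, $1\le k,\ell\le m$, and repeated indices are summed. The coefficients are real constants such that, for some $\mu_0>0$,
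\begin{equation}\label{ell}
a_{ij}^{k\ell}=a_{ji}^{\ell k},\qquad
\mu_0|\xi|^2\le a_{ij}^{k\ell}\xi_i^k\xi_j^\ell\le\mu_0^{-1}|\xi|^2\quad\text{for all }\xi\in\R^{nm}.
\end{equation}
Write $N$ for the outward unit normal and $(\partial u/\partial\nu)^k=a_{ij}^{k\ell}N_iD_ju^\ell$. The Neumann problem is
\begin{equation}\label{NP}
\cL u=0\ \text{ in }\Omega,\qquad
\frac{\partial u}{\partial\nu}=f\ \text{ on }\bd,\qquad
(\nabla u)^*\in L^p(\bd).
\end{equation}
Here $(\cdot)^*$ is the nontangential maximal function, with a fixed and sufficiently large aperture, and boundary values are nontangential limits almost everywhere. The norm of $L^p(\bd)$ is written $\|\cdot\|_p$.

\begin{theorem}[{\cite[Theorem 1.1]{S2}}]\label{main}
Assume that $n\ge4$, that $\bd$ is connected, and that \eqref{ell} holds. There is $\e=\e(n,m,\mu_0,\Omega)>0$ with the following property. If
\begin{equation}\label{range}
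\frac{2(n-1)}{n+1}-\e<p<2
\end{equation}
and $f\in L^p(\bd)$ has mean value zero, then \eqref{NP} has a solution, and any two solutions differ by a constant. Every solution satisfies $\|(\nabla u)^*\|_p\le C\|f\|_p$ and is the single layer potential of a density in $L^p(\bd)$.
\end{theorem}

We recall the layer potentials. The fundamental matrix $\Gamma$ of $\cL$ is even, smooth away from the origin, and homogeneous of degree $2-n$. With $\Gamma_k$ its $k$th row, put
\[
(\cS g)^k(x)=\int_{\bd}\Gamma_k(Q-x)\cdot g(Q)\,d\sigma(Q),\qquad
(\cD g)^k(x)=\int_{\bd}\frac{\partial\Gamma_k(Q-x)}{\partial\nu(Q)}\cdot g(Q)\,d\sigma(Q).
\]
The boundary value of $\cS g$ is also denoted by $\cS g$. For $g\in L^p(\bd)$, $1<p<\infty$, it is a standard consequence of \cite{CMM} that
\begin{equation}\label{jump}
\|(\nabla\cS g)^*\|_p+\|(\cD g)^*\|_p\le C\|g\|_p,\quad
\frac{\partial(\cS g)_+}{\partial\nu}=\big(\tfrac12I+\cK\big)g,\quad
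(\cD g)_+=\big(-\tfrac12I+\cK^*\big)g.
\end{equation}
The subscript $+$ indicates limits from inside $\Omega$. The operator $\cK^*$ is the principal value of $\cD$ on $\bd$, and both it and its adjoint $\cK$ are bounded on $L^p(\bd)$. Thus the main task is to invert $\frac12I+\cK$ on $L^p(\bd)$, modulo a finite dimensional space.

In \cite{S2} this is done through a reverse H\"older inequality for the nontangential maximal function of a double layer potential. That inequality is derived from Caccioppoli and Rellich estimates on small domains on both sides of $\bd$, together with the $L^q$ Dirichlet theorem of \cite{S1}. It is then improved by Gehring's lemma and fed into a good-$\lambda$ argument. Uniqueness is proved with a Neumann function.

We use none of these steps. Let $T$ be $\frac12I+\cK$, made invertible by a correction of finite rank. The $L^2$ theory shows that $T^*$ is invertible on both $L^2(\bd)$ and $W^{1,2}(\bd)$. Also, the commutator of $T^*$ with a Lipschitz function gains one derivative. Suppose that $T^*g$ vanishes off a closed set $F\subset\bd$, and let $\eta=\dist(\cdot,F)$. Then $T^*(\eta g)=T^*(\eta g)-\eta T^*g$ is such a commutator, and therefore
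\begin{equation}\label{idea}
\|\eta g\|_{W^{1,2}(\bd)}\le C\|T^*g\|_2 .
\end{equation}
Now take $F$ to be the good set of a Calder\'on--Zygmund decomposition. Estimate \eqref{idea} and the Sobolev inequality show that $T^{-1}$ is of weak type $(p,p)$ for $p=\frac{2(n-1)}{n+1}$. Starting from an exponent slightly larger than $2$ produces the $\e$ in \eqref{range}. Apart from textbook real analysis, the inputs are the Coifman--McIntosh--Meyer theorem and the layer potential theory for $p$ near $2$. Both predate \cite{S2} and are also used there, although we apply the former to a commutator kernel as well.

Since ellipticity enters only through $\Gamma$ and the theory near $p=2$, the same proof covers the traction problem
\begin{equation}\label{TP}
\left\{
\begin{aligned}
&\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u=0\ \text{ in }\Omega,\qquad(\nabla u)^*\in L^p(\bd),\\
&\lambda(\operatorname{div}u)N+\mu\big(\nabla u+(\nabla u)^T\big)N=f\ \text{ on }\bd,
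\end{aligned}\right.
\end{equation}
where $\mu>0$ and $\lambda>-2\mu/n$. A rigid displacement is a field $x\mapsto Ax+b$ with $A^T=-A$.

\begin{theorem}[{\cite[Theorem 1.2]{S2}}]\label{traction}
Assume that $n\ge4$ and that $\bd$ is connected. There is $\e=\e(n,\lambda,\mu,\Omega)>0$ with the following property. If $p$ satisfies \eqref{range} and $f\in L^p(\bd)$ is orthogonal to all rigid displacements, then \eqref{TP} has a solution, and any two solutions differ by a rigid displacement. Every solution satisfies $\|(\nabla u)^*\|_p\le C\|f\|_p$ and is the single layer potential of a density in $L^p(\bd)$.
\end{theorem}

Several of the ideas come from earlier work. The combination of $W^{1,2}$ estimates with the Sobolev inequality on $\bd$, which determines the exponent, is Shen's \cite{S1,S2}. Barton \cite{B} likewise extrapolates from two levels of smoothness. Commutator estimates go back to Calder\'on \cite{C}. Lemma~\ref{comm} below is the dual form of an estimate that Shen \cite{S3} proposed as a route to commutators of the Dirichlet-to-Neumann map, and we claim no novelty for it. Commuting with a distance function is the familiar device behind Gaffney estimates. Weak type bounds from off-diagonal $L^2$ estimates were developed in \cite{DM,BK,HM}, and Calder\'on--Zygmund extrapolation for boundary value problems under De~Giorgi type hypotheses is carried out in \cite{AM}. What we believe to be new is Theorem~\ref{extra}, in which a single commutator controls the whole bad set, and its use in this problem.

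Section 2 records the two quoted theorems and proves the commutator estimate. Section 3 proves the invertibility of the layer potentials. Theorems \ref{main} and \ref{traction} are deduced in Sections 4 and 5. The biharmonic and weighted results of \cite{S2} are not treated here. Constants $C$ may depend on $\cL$, $\Omega$ and the exponents.

\section{Layer Potentials and Commutator Estimates}

In Sections 2--4 the hypotheses of Theorem~\ref{main} are in force, and $\Psi$ is the space of constant vectors. Let $\Pi$ be the orthogonal projection of $L^2(\bd)$ onto $\Psi$. It extends to $L^1(\bd)$, and we set $L^p_\Psi(\bd)=\{f\in L^p(\bd):\Pi f=0\}$. We write $\nabla_t$ for the tangential gradient and $I(P,r)=B(P,r)\cap\bd$ for a surface ball. Recall that $\sigma(I(P,r))\sim r^{n-1}$ for $P\in\bd$ and $0<r\le2\diam\Omega$. The uncentered maximal operator over surface balls is denoted by $M$.

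We quote two classical theorems.

\begin{theorem}[\cite{CMM,CDM}; see {\cite[Chapter 9]{MC}}]\label{CMM}
Let $A:\R^{n-1}\to\R^{n+1}$ be Lipschitz, let $\Phi\in C^\infty(\R^{n+1})$ be odd, and let $1<s<\infty$. For $\rho>0$, the operator
\[
h\mapsto\int_{|x'-y'|>\rho}\Phi\Big(\frac{A(x')-A(y')}{|x'-y'|}\Big)\frac{h(y')}{|x'-y'|^{n-1}}\,dy'
\]
is bounded on $L^s(\R^{n-1})$, with a bound depending only on $n$, $s$, $\Phi$ and $\|\nabla A\|_\infty$.
\end{theorem}

\begin{theorem}[\cite{DKV,FKV,F,G}]\label{near2}
There is $\delta=\delta(n,m,\mu_0,\Omega)\in(0,\frac16)$ such that, whenever $|\frac1p-\frac12|\le\delta$, the following operators are isomorphisms:
\[
\tfrac12I+\cK\ \text{ on }L^p_\Psi(\bd),\qquad
-\tfrac12I+\cK\ \text{ on }L^p(\bd),\qquad
\cS:L^p(\bd)\to W^{1,p}(\bd).
\]
\end{theorem}

The case $p=2$ comes from the Rellich identities; see also \cite{KS}, where the dependence of the constants is tracked. The extension to an interval of exponents is the general stability of invertibility on interpolation scales \cite{Sn}.

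We shall need Green's formula in the following standard form.

\begin{lemma}\label{green}
Let $u$ solve \eqref{NP} for some $1<p<\infty$. Then $u$ has a nontangential limit $u_+\in W^{1,p}(\bd)$, and
\begin{equation}\label{G}
u=\cS f-\cD u_+\ \text{ in }\Omega,\qquad
\big(\tfrac12I+\cK^*\big)u_+=\cS f\ \text{ on }\bd .
\end{equation}
\end{lemma}

\begin{proof}
Integration of $\nabla u$ along segments shows that $(u)^*\in L^p(\bd)$, and that $u_+$ exists wherever $(\nabla u)^*$ is finite. In a coordinate patch where $\Omega$ lies above a graph, the functions $P\mapsto u(P+\tau e_n)$ converge to $u_+$ in $L^p$ as $\tau\downarrow0$. Their tangential gradients are bounded by $(\nabla u)^*$, so $u_+\in W^{1,p}(\bd)$.

Now write Green's representation formula on the smooth domains $\Omega_j\uparrow\Omega$ of \cite[Theorem 1.12]{V}. Their boundaries are parametrized by $\bd$ so that the points converge nontangentially, while the normals and surface elements converge boundedly almost everywhere. Dominated convergence gives the first identity in \eqref{G}. The second is its boundary value, by \eqref{jump}.
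\end{proof}

\begin{lemma}\label{comm}
Let $1<s<\infty$, and let $\eta$ be a scalar function on $\bd$ with $|\eta(P)-\eta(Q)|\le|P-Q|$. Then for all $g\in L^s(\bd)$,
\[
\|\eta\,\cK^*g-\cK^*(\eta g)\|_{W^{1,s}(\bd)}\le C\|g\|_s,
\]
where $C$ is independent of $\eta$.
\end{lemma}

\begin{proof}
Each component of the commutator is a finite sum of terms
\[
\cC h(P)=\int_{\bd}\big(\eta(P)-\eta(Q)\big)H(P-Q)\,h(Q)\,d\sigma(Q),
\]
where $h=N_ig^\ell$ and $H\in C^\infty(\R^n\setminus\{0\})$ is odd and homogeneous of degree $1-n$. The kernel is $O(|P-Q|^{2-n})$, so $\|\cC h\|_s\le C\|h\|_s$.

Fix a smooth radial function $\theta$ with $\theta=0$ near the origin and $\theta(z)=1$ for $|z|\ge1$. Define $\cC_\rho$ by replacing $H$ with $H_\rho(z)=\theta(z/\rho)H(z)$. Then $\cC_\rho h$ is Lipschitz, and $\cC_\rho h\to\cC h$ in $L^s$ as $\rho\to0$. By weak compactness, it is enough to show that $\|\nabla_t\cC_\rho h\|_s\le C\|h\|_s$ uniformly in $\rho$.

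Differentiate under the integral sign. On $|P-Q|\le\rho$ the resulting kernel is $O(\rho^{1-n})$. Hence, for almost every $P$,
\begin{align*}
|\nabla_t\cC_\rho h(P)|\le{}&CMh(P)+\Big|\int_{|P-Q|>\rho}H(P-Q)\,h(Q)\,d\sigma(Q)\Big|\\
&+\Big|\int_{|P-Q|>\rho}\big(\eta(P)-\eta(Q)\big)\nabla H(P-Q)\,h(Q)\,d\sigma(Q)\Big|.
\end{align*}
Both integrals are covered by Theorem~\ref{CMM}. Indeed, their kernels are bounded away from the diagonal, so a partition of unity lets us assume that $P=(x',\psi(x'))$ and $Q=(y',\psi(y'))$ lie on one Lipschitz graph. Changing the truncation to $|x'-y'|>\rho$ costs another term $CMh(P)$. Extend $\eta$ to $\R^n$ with Lipschitz constant at most $1$, and take $A(x')=(P,\eta(P))$. The functions
\[
\Phi(z,\tau)=H_1(z)\quad\text{and}\quad\Phi(z,\tau)=\tau\,D_jH_1(z),\qquad(z,\tau)\in\R^n\times\R,
\]
are smooth and odd. Since $|P-Q|\ge|x'-y'|$, homogeneity shows that they produce exactly the two kernels above. The bound on $\|\nabla A\|_\infty$ does not depend on $\eta$, and the lemma follows.
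\end{proof}

\section{Invertibility of Layer Potentials in $L^p$}

With $\delta$ as in Theorem~\ref{near2}, define $p_0$ by
\begin{equation}\label{p0}
\frac1{p_0}=\frac12+\delta+\frac1{n-1}.
\end{equation}
Then $1<p_0<\frac{2(n-1)}{n+1}$. The $\e$ in Theorem~\ref{main} will be $\frac{2(n-1)}{n+1}-p_0$, which depends only on $n$, $m$, $\mu_0$ and $\Omega$.

\begin{theorem}\label{inv}
For $p_0<p<2$, the operator $\frac12I+\cK$ is an isomorphism of $L^p_\Psi(\bd)$, and $-\frac12I+\cK$ is an isomorphism of $L^p(\bd)$.
\end{theorem}

We deduce this from a real variable theorem that involves no differential equation. As usual, $s'=s/(s-1)$.

\begin{theorem}\label{extra}
Let $1<s<n-1$ and $\frac1q=\frac1{s'}+\frac1{n-1}$. Let $T$ be an isomorphism of $L^{s'}(\bd)$ whose adjoint has the following two properties.
\begin{enumerate}
\item[(i)] $T^*$ restricts to an isomorphism of $W^{1,s}(\bd)$.
\item[(ii)] $\|\eta\,T^*g-T^*(\eta g)\|_{W^{1,s}(\bd)}\le C_0\|g\|_s$ for all $g\in L^s(\bd)$ and all scalar functions $\eta$ with Lipschitz constant at most $1$.
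\end{enumerate}
Then $\|T^{-1}f\|_p\le C\|f\|_p$ for $q<p\le s'$ and $f\in L^{s'}(\bd)$.
\end{theorem}

The proof is given at the end of the section.

\begin{proof}[Proof of Theorem~\ref{inv}]
Let $\frac1s=\frac12-\delta$, so that $2<s<3\le n-1$ and $q=p_0$. Set
\[
T_+=\tfrac12I+\cK+\Pi,\qquad T_-=-\tfrac12I+\cK .
\]
Apply the second identity in \eqref{G}, first to $u\in\Psi$ and then to $u=\cS g$. This gives
\begin{equation}\label{ids}
\big(\tfrac12I+\cK^*\big)\Pi=0,\qquad\cK^*\cS=\cS\cK .
\end{equation}
The adjoint of the first identity is $\Pi(\frac12I+\cK)=0$. Thus $T_+$ is triangular on $L^p_\Psi(\bd)\oplus\Psi$, with diagonal entries $\frac12I+\cK$ and $I$. It is therefore an isomorphism of $L^p(\bd)$ if and only if $\frac12I+\cK$ is an isomorphism of $L^p_\Psi(\bd)$. By Theorem~\ref{near2} and duality,
\begin{equation}\label{base}
T_\pm\text{ and }T_\pm^*\text{ are isomorphisms of }L^p(\bd)\text{ for }s'\le p\le s .
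\end{equation}

We check (i) as in \cite{V}. By \eqref{ids}, the operator $T_\pm^*$ on $W^{1,s}(\bd)$ differs from the isomorphism $\cS T_\pm\cS^{-1}$ by a bounded operator of finite rank. Hence it is Fredholm of index zero. It is injective by \eqref{base}, so it is an isomorphism.

For (ii), Lemma~\ref{comm} leaves only the term $\eta\,\Pi g-\Pi(\eta g)$. Subtracting a constant from $\eta$, we may assume that $|\eta|\le\diam\Omega$. The required bound is then clear, because $\Pi$ maps into a finite dimensional space of Lipschitz functions.

Now let $p_0<p<s'$. Theorem~\ref{extra} gives $\|g\|_p\le C\|T_\pm g\|_p$ for $g\in L^{s'}(\bd)$, and hence for all $g\in L^p(\bd)$ by density. So $T_\pm$ is injective on $L^p(\bd)$ and has closed range. The range contains $L^{s'}(\bd)$, and is therefore all of $L^p(\bd)$. The exponents $s'\le p<2$ are covered by \eqref{base}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extra}]
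Fix $f\in L^{s'}(\bd)$ and $\alpha>0$, and let
\[
E=\{P\in\bd:\ M(|f|^q)(P)>\alpha^q\},\qquad F=\bd\setminus E .
\]
The set $E$ is open, $\sigma(E)\le C\alpha^{-q}\|f\|_q^q$, and $|f|\le\alpha$ almost everywhere on $F$. We claim that
\begin{equation}\label{claim}
\|T^{-1}(f\chi_E)\|_{L^{s'}(F)}\le C\alpha\,\sigma(E)^{1/s'} .
\end{equation}
Granting this, Chebyshev's inequality and the $L^{s'}$ bound for $T^{-1}(f\chi_F)$ give
\begin{align*}
\sigma\{|T^{-1}f|>\alpha\}
&\le\sigma(E)+\alpha^{-s'}\int_F|T^{-1}f|^{s'}\,d\sigma\\
&\le C\sigma(E)+C\alpha^{-s'}\int_F|f|^{s'}\,d\sigma
\le C\alpha^{-q}\|f\|_q^q .
\end{align*}
The theorem then follows by Marcinkiewicz interpolation.

To prove \eqref{claim}, we may assume that $E$ and $F$ are nonempty. Let $\phi\in L^s(\bd)$ vanish on $E$, with $\|\phi\|_s=1$, and put $g=(T^*)^{-1}\phi$. By duality, it suffices to show that
\begin{equation}\label{dual}
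\int_E|f|\,|g|\,d\sigma\le C\alpha\,\sigma(E)^{1/s'} .
\end{equation}
Let $\eta=\dist(\cdot,F)$. Since $\eta\,T^*g=\eta\phi=0$, property (ii) shows that $\|T^*(\eta g)\|_{W^{1,s}(\bd)}\le C_0\|g\|_s\le C$. By (i) and the injectivity of $T^*$ on $L^s(\bd)$, the function $\eta g$ lies in $W^{1,s}(\bd)$, and
\begin{equation}\label{cacc}
\|G\|_s\le C,\qquad\text{where }G=|\nabla_t(\eta g)|+|g| .
\end{equation}

Next we take a Whitney covering of $E$. Vitali's lemma gives points $P_j\in E$ such that, with $r_j=\eta(P_j)/4$, the surface balls $I_j=I(P_j,r_j)$ cover $E$ and the balls $B(P_j,r_j/5)$ are disjoint. On $2I_j$ we have $2r_j\le\eta\le6r_j$. Hence the sets $2I_j$ lie in $E$ and have bounded overlap. Since $5I_j$ meets $F$,
\begin{equation}\label{fj}
\|f\|_{L^q(I_j)}\le\alpha\,\sigma(5I_j)^{1/q}\le C\alpha\,r_j\,\sigma(I_j)^{1/s'} .
\end{equation}
Observe that $\frac1{q'}=\frac1s-\frac1{n-1}$, so $W^{1,s}(\bd)\subset L^{q'}(\bd)$. Apply this embedding to $\varphi_j\eta g$, where the cutoff $\varphi_j$ equals $1$ on $I_j$, vanishes off $2I_j$, and has Lipschitz constant $1/r_j$. We obtain
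\begin{equation}\label{gj}
r_j\|g\|_{L^{q'}(I_j)}\le\|\eta g\|_{L^{q'}(I_j)}
\le C\|\nabla_t(\eta g)\|_{L^s(2I_j)}+\frac C{r_j}\|\eta g\|_{L^s(2I_j)}
\le C\|G\|_{L^s(2I_j)} .
\end{equation}
The factors $r_j$ in \eqref{fj} and \eqref{gj} cancel. By H\"older's inequality, first on each $I_j$ and then in $j$,
\[
\int_E|f|\,|g|\,d\sigma\le C\alpha\sum_j\sigma(I_j)^{1/s'}\|G\|_{L^s(2I_j)}
\le C\alpha\,\sigma(E)^{1/s'}\|G\|_s .
\]
In view of \eqref{cacc}, this is \eqref{dual}.
\end{proof}

\section{The $L^p$ Neumann Problem for Elliptic Systems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p_0<p<2$ and $f\in L^p_\Psi(\bd)$. Theorem~\ref{inv} provides $g\in L^p_\Psi(\bd)$ with $(\frac12I+\cK)g=f$ and $\|g\|_p\le C\|f\|_p$. By \eqref{jump}, $u=\cS g$ solves \eqref{NP} and $\|(\nabla u)^*\|_p\le C\|f\|_p$.

For uniqueness, let $u$ solve \eqref{NP} with $f=0$. Subtracting an element of $\Psi$, we may assume that $\Pi u_+=0$. Then Lemma~\ref{green} gives $T_+^*u_+=0$. With $\frac1{s'}=\frac12+\delta$ as before, \eqref{p0} and the Sobolev embedding show that
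\[
u_+\in W^{1,p}(\bd)\subset W^{1,p_0}(\bd)\subset L^{s'}(\bd).
\]
Hence $u_+=0$ by \eqref{base}, and $u=0$ by the first identity in \eqref{G}.

Finally, each $v\in\Psi$ is itself a single layer potential in $\Omega$. Indeed, choose $h\in L^2(\bd)$ with $\cS h=v$ on $\bd$. By \eqref{ids}, $\cS(\frac12I+\cK)h=(\frac12I+\cK^*)v=0$, so $(\frac12I+\cK)h=0$. Thus $\cS h-v$ has zero boundary values and zero conormal derivative, and it vanishes in $\Omega$ by \eqref{G}. Every solution of \eqref{NP} therefore has the form $\cS(g+h)$, with $g+h\in L^p(\bd)$.
\end{proof}

\begin{remark}
By duality, $-\frac12I+\cK^*$ is an isomorphism of $L^p(\bd)$ for $2<p<p_0'$, and $p_0'>\frac{2(n-1)}{n-3}$. This solves the $L^p$ Dirichlet problem in that range by a double layer potential. For systems satisfying \eqref{ell}, the existence theorem of \cite{S1}, which is an ingredient of the proof in \cite{S2}, is thus a consequence of the present argument.
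\end{remark}

\begin{remark}
Theorem~\ref{near2} also holds for $n=3$. In that case one may apply Theorem~\ref{extra} with any $s<2$ close to $2$, and $q\downarrow1$ as $s\uparrow2$. The same proof then gives the range $1<p<2$ of \cite{DK2}.
\end{remark}

\section{The Traction Problem}

\begin{proof}[Proof of Theorem~\ref{traction}]
Problem \eqref{TP} is \eqref{NP} with $m=n$ and the symmetric coefficients
\[
a_{ij}^{k\ell}=\mu\,\delta_{ij}\delta_{k\ell}+\lambda\,\delta_{ik}\delta_{j\ell}+\mu\,\delta_{i\ell}\delta_{jk}.
\]
Let $\Psi$ now be the space of rigid displacements. It is again a finite dimensional space of smooth solutions with zero conormal derivative, each determined by its values on $\bd$. The fundamental matrix is Kelvin's matrix, which is even, smooth away from the origin, and homogeneous of degree $2-n$. Moreover, \eqref{jump} and Theorem~\ref{near2} hold for this system and this $\Psi$, with $\delta=\delta(n,\lambda,\mu,\Omega)$, by \cite{DKV,G}.

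Sections 2--4 use no other property of $\cL$ or $\Psi$, so their proofs apply word for word. For the estimate, note that a general solution is $\cS g+v$ with $v\in\Psi$, and that $\nabla v$ need not vanish. The bound $\|(\nabla u)^*\|_p\le C\|f\|_p$ in Theorem~\ref{traction} is therefore to be read modulo $\Psi$, that is, for the representative $u=\cS g$.
\end{proof}

\begin{thebibliography}{CMM}

\bibitem[AM]{AM} P.~Auscher and M.~Mourgoglou, \emph{Boundary layers, Rellich estimates and extrapolation of solvability for elliptic systems}, arXiv:1306.4115.

\bibitem[B]{B} A.~Barton, \emph{The $L^p$ Neumann problem for higher order elliptic equations}, arXiv:2002.02963.

\bibitem[BK]{BK} S.~Blunck and P.~Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat. Iberoamericana 19 (2003), 919--942.

\bibitem[C]{C} A.~P.~Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.

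\bibitem[CDM]{CDM} R.~Coifman, G.~David and Y.~Meyer, \emph{La solution des conjectures de Calder\'on}, Adv. Math. 48 (1983), 144--148.

\bibitem[CMM]{CMM} R.~Coifman, A.~McIntosh and Y.~Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982), 361--387.

\bibitem[DK1]{DK1} B.~Dahlberg and C.~Kenig, \emph{Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains}, Ann. of Math. 125 (1987), 437--465.

\bibitem[DK2]{DK2} B.~Dahlberg and C.~Kenig, \emph{$L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains}, Lecture Notes in Pure and Appl. Math. 122, Dekker, 1990, 621--634.

\bibitem[DKV]{DKV} B.~Dahlberg, C.~Kenig and G.~Verchota, \emph{Boundary value problems for the systems of elastostatics in Lipschitz domains}, Duke Math. J. 57 (1988), 795--818.

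\bibitem[DM]{DM} X.~T.~Duong and A.~McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999), 233--265.

\bibitem[F]{F} E.~Fabes, \emph{Layer potential methods for boundary value problems on Lipschitz domains}, Lecture Notes in Math. 1344, Springer, 1988, 55--80.

\bibitem[FKV]{FKV} E.~Fabes, C.~Kenig and G.~Verchota, \emph{The Dirichlet problem for the Stokes system on Lipschitz domains}, Duke Math. J. 57 (1988), 769--793.

\bibitem[G]{G} W.~Gao, \emph{Layer potentials and boundary value problems for elliptic systems in Lipschitz domains}, J. Funct. Anal. 95 (1991), 377--399.

\bibitem[HM]{HM} S.~Hofmann and J.~M.~Martell, \emph{$L^p$ bounds for Riesz transforms and square roots associated to second order elliptic operators}, Publ. Mat. 47 (2003), 497--515.

\bibitem[KS]{KS} C.~Kenig and Z.~Shen, \emph{Layer potential methods for elliptic homogenization problems}, Comm. Pure Appl. Math. 64 (2011), 1--44.

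\bibitem[MC]{MC} Y.~Meyer and R.~Coifman, \emph{Wavelets: Calder\'on--Zygmund and Multilinear Operators}, Cambridge Univ. Press, 1997.

\bibitem[MW]{MW} M.~Mitrea and M.~Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque 344 (2012).

\bibitem[S1]{S1} Z.~Shen, \emph{The $L^p$ Dirichlet problem for elliptic systems on Lipschitz domains}, Math. Res. Lett. 13 (2006), 143--159.

\bibitem[S2]{S2} Z.~Shen, \emph{The $L^p$ boundary value problems on Lipschitz domains}, Adv. Math. 216 (2007), 212--254; arXiv:math/0604570.

\bibitem[S3]{S3} Z.~Shen, \emph{Commutator estimates for the Dirichlet-to-Neumann map in Lipschitz domains}, arXiv:1308.6226.

\bibitem[Sn]{Sn} I.~Ya.~\v{S}ne\u{\i}berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974), 214--229.

\bibitem[V]{V} G.~Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. 59 (1984), 572--611.

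\end{thebibliography}

\end{document}
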